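\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}

\title{A Short Proof of the Normal Approximation of Singular Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Xia's normal approximation theorem, with bias corrections of every order, for the projection distance between the singular subspaces of a low rank matrix and those of its Gaussian perturbation. There are three steps. First, we write the distance as a contour integral of a resolvent with an explicit diagonal shift. Second, one Gaussian integration by parts shows that the mean of this resolvent is close to the noiseless resolvent, so that the whole bias correction is a residue. Third, Cauchy's estimate in the noise level controls all higher order terms at once. Neither the Marchenko--Pastur law nor any combinatorial identity is used. The argument recovers the original bounds under the original assumptions. It also removes the rank restriction $r^3=o(\max\{d_1,d_2\})$ from the limit theorem, where $d_1\times d_2$ is the size of the matrix.
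\end{abstract}

\section{Introduction}

The singular value decomposition is the usual way to estimate the row and column spaces of a low rank matrix from a noisy observation. Classical perturbation inequalities bound the error of this estimate. A confidence region requires the distribution of the error. In high dimensions the mean of the squared error is far larger than its standard deviation, so the main task is to find that mean very accurately.

For fixed rank and proportional dimensions, Benaych-Georges and Nadakuditi \cite{BGN} found the limiting angles between empirical and true singular vectors. Bao, Ding and Wang \cite{BDW} obtained the fluctuations from an isotropic local law, when the scaled singular values are bounded and separated. Xia \cite{Xia} proved a non-asymptotic normal approximation that allows growing rank, repeated singular values and any aspect ratio. More recently, fluctuations of the same distance were studied for common subspaces of several matrices \cite{Agt} and for principal subspaces \cite{HHY}. Song, Yang and Ma \cite{SYM} proved a concentration bound for a bias-corrected Gram matrix of the singular vector errors. We know of no proof of Xia's theorem in its full generality other than the original one.

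Our goal is a simpler proof of that theorem. Let $M=U\Lambda V^\tran\in\RR^{d_1\times d_2}$, where $U$ and $V$ have $r$ orthonormal columns and $\Lambda=\diag(\lambda_1,\dots,\lambda_r)$ with $\lambda_1\ge\dots\ge\lambda_r>0$. Let $Z$ have i.i.d.\ $\mathcal N(0,1)$ entries, and let $\hat U,\hat V$ hold the $r$ leading left and right singular vectors of $M+Z$. The statistic is
\[
D=D(Z)=\mathrm{dist}^2[(\hat U,\hat V),(U,V)]
:=\|\hat U\hat U^\tran-UU^\tran\|_\F^2+\|\hat V\hat V^\tran-VV^\tran\|_\F^2 .
\]
Put
\begin{gather*}
d=\max\{d_1,d_2\},\qquad m=d_1-r,\qquad n=d_2-r,\qquad d_\star=m+n,\qquad \lambda=\lambda_r,\\
\sigma=\sqrt{8d_\star}\,\|\Lambda^{-2}\|_\F,\qquad
\kappa=\frac{\sqrt r}{\lambda^2\|\Lambda^{-2}\|_\F}\in[1,\sqrt r\,].
\end{gather*}
With $\Phi$ the standard normal distribution function, the error of the normal approximation centered at $\mu$ is
\[
\Delta(\mu)=\sup_{x\in\RR}\Big|\PP\Big(\frac{D-\mu}{\sigma}\le x\Big)-\Phi(x)\Big| .
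\]
We write $\|\cdot\|$ for the operator norm, $C,c$ for positive absolute constants, and $x\lesssim y$ for $x\le Cy$.

The main theorem of \cite{Xia}, Theorem~4 there, concerns the explicit centerings $B_k$ recalled in \eqref{eq:Bk}. It states that if $d\ge3r$, $\lambda\ge C\sqrt d$ and $k\ge3$, then
\begin{equation}\label{eq:xia}
\begin{split}
\Delta(B_k)\le{}& C\kappa\Big(\frac{\sqrt{rd}}{\lambda}\Big)^{1/2}
+\frac{C}{\sqrt d}\Big(\frac{\|\Lambda^{-1}\|_\F^4}{\|\Lambda^{-2}\|_\F^2}\Big)^{3/2}
+\frac{Cr^2\sqrt d}{\lambda^2}+Cr\sqrt d\,\Big(\frac{Cd}{\lambda^2}\Big)^k\\
&+\frac{Cr^2d^2}{\lambda^4}+e^{-cd}+e^{-\lambda/\sqrt{rd}} .
\end{split}
\end{equation}
Most of the original proof goes into computing $\EE D$ order by order. It discards terms containing odd blocks, decouples the singular values, and expands again in a rank one model. It then factorizes mixed moments, applies a convergence rate in the Marchenko--Pastur law, and evaluates the result by generating functions and binomial identities.

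The present proof replaces all of this by the following steps.
\begin{enumerate}
\item We shift the resolvent by an explicit diagonal matrix, chosen to cancel the mean effect of the noise. The distance $D$ is exactly a contour integral of the shifted resolvent. The same integral of the noiseless resolvent is the complete bias correction $B_\infty$ (Lemma~\ref{lem:contour}).
\item One integration by parts bounds the difference between the mean of the first resolvent and the second (Lemma~\ref{lem:mean}). There is no limiting spectral law to identify, and the singular values are handled together.
\item Both lemmas allow a complex noise level. Cauchy's estimate then turns two crude bounds into bounds on the mean and the Lipschitz constant of every term in the expansion of $D$ (Lemma~\ref{lem:rem}).
\end{enumerate}
This proves \eqref{eq:xia} in a stronger form. We also prove the other four theorems of \cite{Xia}, and use no result of that paper.

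Several ideas come from earlier work. Splitting $D$ into a quadratic term and a Lipschitz remainder is the scheme of Koltchinskii and Lounici \cite{KL}, which \cite{Xia} also follows. Our proof of the representation formula is Kato's residue computation \cite[Chapter~II, \S2]{Kato} at the eigenvalue zero. Combining integration by parts with concentration is a standard method for Gaussian resolvents \cite{PS}, used for singular vectors in \cite{Cap}. The shift is an explicit low rank form of the subordination change of variable, which was used in contour integrals for subspace estimation in \cite{VLM,HLNV}. The shifted matrix is also analogous to the Bethe Hessian \cite{SKZ}. Our contour weights are the overlap functions of \cite{BGN}. Cauchy's coefficient formula is used for traces of the noise in \cite{SYM}. What we add is a combination of these ideas that gives the finite sample theorem directly.

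Sections~\ref{sec:rep}--\ref{sec:CR} state, in this order, the representation formula, the normal approximation around $\EE D$, the bias estimate, the main theorem and the confidence regions. All proofs are in Section~\ref{sec:proofs}.

\section{Representation of spectral projectors}\label{sec:rep}

In Theorem~\ref{thm:rep}, $A\neq0$ and $X$ are arbitrary real symmetric matrices of the same size, and $\lambda$ is the smallest modulus of a nonzero eigenvalue of $A$. Let $P$ be the orthogonal projector onto the range of $A$. Let $\hat P$ be the spectral projector of $A+X$ for its $\mathrm{rank}(A)$ eigenvalues of largest modulus. Set $\fP^0=I-P$, and for $s\ge1$ let $\fP^{-s}$ be the $s$-th power of the pseudoinverse of $A$. Define
\[
\calS_k(X)=\sum_{\substack{s_1+\dots+s_{k+1}=k\\ s_1,\dots,s_{k+1}\ge0}}(-1)^{1+\#\{j:\,s_j>0\}}\;
\fP^{-s_1}X\fP^{-s_2}X\cdots X\fP^{-s_{k+1}} .
\]

\begin{theorem}[{\cite[Theorem~1]{Xia}}]\label{thm:rep}
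If $\|X\|<\lambda/2$, then $\hat P-P=\sum_{k\ge1}\calS_k(X)$. Moreover, $\|\calS_k(X)\|\le(2\|X\|/\lambda)^k$.
\end{theorem}

\section{Normal approximation around the mean}\label{sec:normal}

From here on we assume
\begin{equation}\label{eq:assume}
d\ge3r\qquad\text{and}\qquad\lambda\ge48\sqrt d ,
\end{equation}
and take
\[
A=\begin{pmatrix}0&M\\M^\tran&0\end{pmatrix},\qquad
X=\begin{pmatrix}0&Z\\Z^\tran&0\end{pmatrix}.
\]
Then $P=\diag(UU^\tran,VV^\tran)$, $\hat P=\diag(\hat U\hat U^\tran,\hat V\hat V^\tran)$ and $D=2\tr[P(I-\hat P)]$. Let $D_k(Z)=-2\tr[P\calS_k(X)]$, a homogeneous polynomial of degree $k$. Only terms with $s_1,s_{k+1}\ge1$ contribute to it. Hence $D_1=0$ and
\begin{equation}\label{eq:D2}
D_2(Z)=2\|\fP^0X\fP^{-1}\|_\F^2=2\|U_\perp^\tran ZV\Lambda^{-1}\|_\F^2+2\|V_\perp^\tran Z^\tran U\Lambda^{-1}\|_\F^2,
\end{equation}
where $U_\perp,V_\perp$ complete $U,V$ to orthogonal matrices. By Theorem~\ref{thm:rep} and homogeneity,
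\begin{equation}\label{eq:series}
|D_k(Z)|\le4r\Big(\frac{2\|Z\|}{\lambda}\Big)^k\ \text{ for all }Z,\qquad
D(Z)=\sum_{k\ge2}D_k(Z)\ \text{ if }\|Z\|<\frac\lambda2 .
\end{equation}
The fluctuations of $D$ come from $D_2$, a weighted sum of independent chi-squared variables.

\begin{theorem}\label{thm:normal}
Under \eqref{eq:assume}, for every $s\ge1$,
\[
\Delta(\EE D)\le C\kappa\frac{\sqrt{sd}}{\lambda}+e^{-s}+\frac C{\sqrt d}.
\]
\end{theorem}

\begin{remark}
This implies \cite[Theorem~2]{Xia}. There the first term has an extra factor $\sqrt r$, and the last has the extra factor $(\|\Lambda^{-1}\|_\F^4/\|\Lambda^{-2}\|_\F^2)^{3/2}\ge1$.
\end{remark}

\section{Approximation of the bias}\label{sec:bias}

The corrections introduced in \cite{Xia} are $B_k=\sum_{\ell=1}^k\beta_\ell$ for $1\le k\le\infty$, where
\begin{equation}\label{eq:Bk}
\beta_1=2d_\star\|\Lambda^{-1}\|_\F^2,\qquad
\beta_\ell=2(-1)^{\ell+1}(m-n)(m^{\ell-1}-n^{\ell-1})\|\Lambda^{-\ell}\|_\F^2\quad(\ell\ge2).
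\end{equation}
Summing two geometric series gives, for $|t|<\lambda/\sqrt d$,
\begin{equation}\label{eq:Bt}
B(t):=\sum_{\ell\ge1}\beta_\ell t^{2\ell}
=2\sum_{j=1}^r\frac{t^2}{\lambda_j^2}\Big(m\,\frac{\lambda_j^2+t^2n}{\lambda_j^2+t^2m}+n\,\frac{\lambda_j^2+t^2m}{\lambda_j^2+t^2n}\Big).
\end{equation}
In particular $B_\infty=B(1)$. Below, $(d/\lambda^2)^\infty$ means $0$.

\begin{lemma}[Bias to every order]\label{lem:bias}
Under \eqref{eq:assume}, for $1\le k\le\infty$,
\[
|\EE D-B_k|\lesssim\frac{r^2d}{\lambda^4}+r\Big(\frac d{\lambda^2}\Big)^{k+1}.
\]
\end{lemma}

This contains the bounds on $\EE D-B_k$ in \cite[Lemmas~1--3]{Xia}. The further error term $r^2d^{-1/2}(d/\lambda^2)^3$ in the last of these is not needed.

\section{Normal approximation with bias corrections}\label{sec:main}

\begin{theorem}[Main theorem]\label{thm:main}
Under \eqref{eq:assume}, for $1\le k\le\infty$ and $s\ge1$,
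\begin{equation}\label{eq:main}
\Delta(B_k)\lesssim\kappa\frac{\sqrt{sd}}\lambda+e^{-s}+\frac1{\sqrt d}
+\kappa\frac{r^{3/2}\sqrt d}{\lambda^2}+\kappa\sqrt{rd}\,\Big(\frac d{\lambda^2}\Big)^k .
\end{equation}
In particular,
\begin{equation}\label{eq:main2}
\Delta(B_k)\lesssim\kappa\Big(\frac{\sqrt{rd}}\lambda\Big)^{1/2}+\frac1{\sqrt d}
+\frac{r^2\sqrt d}{\lambda^2}+r\sqrt d\,\Big(\frac d{\lambda^2}\Big)^k .
\end{equation}
\end{theorem}

\begin{remark}
The four terms of \eqref{eq:main2} are bounded by the first four terms of \eqref{eq:xia}, so \cite[Theorem~4]{Xia} follows. For $k=1$ the last two terms are each at most $rd^{3/2}/\lambda^2$, which gives \cite[Theorem~3]{Xia}.
\end{remark}

\begin{remark}
Suppose that $d\to\infty$, $\kappa=O(1)$ and $\sqrt{rd}/\lambda\to0$. Since $r^{3/2}\sqrt d\le rd$, the bound \eqref{eq:main} with $s=\lambda/\sqrt d$ shows that $(D-B_\infty)/\sigma$ is asymptotically standard normal for any rank $r\le d/3$. The corresponding statement in \cite{Xia} assumes $r^3/d\to0$.
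\end{remark}

\section{Confidence regions}\label{sec:CR}

Fix $\alpha\in(0,1)$ and $\lceil\log d\rceil\le k\le\infty$. Following \cite{Xia}, we treat $\Lambda$ as known. Let $\mathcal M_\alpha$ consist of all pairs $U'\in\RR^{d_1\times r}$, $V'\in\RR^{d_2\times r}$ with orthonormal columns such that
\[
\big|\mathrm{dist}^2[(\hat U,\hat V),(U',V')]-B_k\big|\le\sigma\,\Phi^{-1}(1-\alpha/2).
\]
The next statement contains \cite[Theorem~5]{Xia}.

\begin{theorem}\label{thm:CR}
Under \eqref{eq:assume},
\[
\big|\PP\big((U,V)\in\mathcal M_\alpha\big)-(1-\alpha)\big|
\lesssim\kappa\Big(\frac{\sqrt{rd}}\lambda\Big)^{1/2}+\frac1{\sqrt d}+\frac{r^2\sqrt d}{\lambda^2}.
\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

Put $\rho=\lambda/2$. Every contour integral is over the positively oriented circle $|w|=\rho$. On this circle the noiseless resolvent $R=(w-A)^{-1}$ satisfies $\|R\|\le1/\rho$.

\subsection{Proof of Theorem~\ref{thm:rep}}

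By Weyl's inequality, the eigenvalues of $A+X$ that define $\hat P$ lie outside the circle, and all others lie inside. Since $\|RX\|\le\|X\|/\rho<1$,
\[
I-\hat P=\frac1{2\pi i}\oint(w-A-X)^{-1}\,dw=\sum_{k\ge0}\frac1{2\pi i}\oint(RX)^kR\,dw .
\]
The $k$-th term has norm at most $(\|X\|/\rho)^k$. Insert the Laurent series
\[
R=w^{-1}\fP^0-\sum_{s\ge1}w^{s-1}\fP^{-s}.
\]
Choosing the indices $s_1,\dots,s_{k+1}$ in the $k+1$ factors $R$ produces the sign $(-1)^{\#\{j:\,s_j>0\}}$ and the power $w^{s_1+\dots+s_{k+1}-k-1}$. Integration keeps exactly the choices with sum $k$. So the $k$-th term equals $I-P$ for $k=0$ and $-\calS_k(X)$ for $k\ge1$. \qed

\subsection{Standard tools}

Lipschitz constants are taken in the variable $Z$, with respect to the Frobenius norm. We use four textbook facts.
\begin{itemize}
\item[(a)] \emph{Integration by parts.} If $f$ is Lipschitz, then $\EE[Z_{ij}f(Z)]=\EE[\partial_{ij}f(Z)]$.
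\item[(b)] \emph{Concentration} \cite[Theorem~5.6]{BLM}. If $f$ is real and Lipschitz, then $\PP(|f-\EE f|>x\Lip(f))\le2e^{-x^2/2}$ for $x>0$. Consequently $\EE|f-\EE f|\lesssim\Lip(f)$, also for complex $f$.
\item[(c)] \emph{Norm bound} \cite[Theorem~II.13]{DS}. For $x>0$, $\PP(\|Z\|\ge2\sqrt d+x)\le e^{-x^2/2}$.
\item[(d)] \emph{Berry--Esseen} \cite[XVI.5]{Fel}. If $\xi_i$ are independent and centered, with variances summing to $1$, then $\sup_x|\PP(\sum_i\xi_i\le x)-\Phi(x)|\lesssim\sum_i\EE|\xi_i|^3$.
\end{itemize}
Let $\bar Z$ be the point nearest to $Z$, in Frobenius norm, in the convex set of matrices of operator norm at most $3\sqrt d$. Let $\bar X$ be built from $\bar Z$ as $X$ is from $Z$. The map $Z\mapsto\bar Z$ is odd and $1$-Lipschitz, and $\|\bar Z\|\le\|Z\|$. It is the identity on the open set $\calE=\{\|Z\|<3\sqrt d\}$. By (c) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bad}
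\EE\big[(1+\|Z\|^4)\mathbf 1_{\calE^c}\big]\lesssim d^2e^{-d/4}\lesssim d^{-2}.
\end{equation}

\subsection{The shifted resolvent}

Let $T=\rho/(12\sqrt d)$, so that $T\ge2$ by \eqref{eq:assume}. Let $N=\diag(nI_{d_1},mI_{d_2})$. For \emph{complex} $t$ with $|t|\le T$, and for $|w|=\rho$, define
\[
G=\Big(w+\frac{t^2}{w}N-A-t\bar X\Big)^{-1}.
\]
We have $\|t\bar X\|\le\rho/4$ and $\|t^2N/w\|\le\rho/144$. So $G$ exists and is holomorphic in $t$ near the disc $|t|\le T$. Moreover,
\begin{equation}\label{eq:G}
\|G\|\le\frac2\rho,\qquad
\|G(Z)-G(Z')\|_\F\le\frac{4T}{\rho^2}\,\|\bar X-\bar X'\|_\F\le\frac{\|Z-Z'\|_\F}{\rho\sqrt d},
\end{equation}
where the second bound comes from the resolvent identity. Define the weights
\[
c_1(w)=\frac{w^4-t^4mn}{w^2(w^2+t^2m)},\qquad
c_2(w)=\frac{w^4-t^4mn}{w^2(w^2+t^2n)},\qquad
K=\diag(c_1UU^\tran,\,c_2VV^\tran).
\]
Their poles lie inside the circle, and $|c_1|,|c_2|\le2$ on it. Thus $K$ has rank at most $2r$ and $\|K\|\le2$.

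\begin{lemma}\label{lem:contour}
For $|t|\le T$,
\[
F(t,Z):=\sum_{k\ge2}t^kD_k(\bar Z)=\frac1{\pi i}\oint\tr(KG)\,dw,
\qquad
B(t)=\frac1{\pi i}\oint\tr(KR)\,dw .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:series}, the series $F$ converges for $|t|<4T$. Both sides of the first identity are thus holomorphic in $t$, and we may take $t$ real. Then $F(t,Z)=D(t\bar Z)$. Put
\[
Y=M+t\bar Z,\qquad a=w+t^2n/w,\qquad b=w+t^2m/w,\qquad\zeta=ab .
\]
The diagonal blocks of $G$ are $G_{11}=b(\zeta-YY^\tran)^{-1}$ and $G_{22}=a(\zeta-Y^\tran Y)^{-1}$. Also
\[
\tfrac12\zeta'(w)=w-t^4mn/w^3=bc_1=ac_2 .
\]
By Weyl's inequality, $Y$ has $r$ singular values at least $7\rho/4$, and the others are at most $\rho/4$. Since $|\zeta-w^2|\le\rho^2/4$ on the circle, the curve $\zeta$ winds twice around each point of $[0,\rho^2/16]$ and zero times around each point of $[49\rho^2/16,\infty)$. Therefore
\[
\frac1{2\pi i}\oint c_1G_{11}\,dw=\frac12\cdot\frac1{2\pi i}\oint(\zeta-YY^\tran)^{-1}\zeta'(w)\,dw=I-\hat U\hat U^\tran,
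\]
where $\hat U$ now holds the leading left singular vectors of $Y$. In the same way $c_2G_{22}$ gives $I-\hat V\hat V^\tran$. The first identity follows from $D=2\tr[P(I-\hat P)]$.

For the second identity, note that $\tr(KR)=(c_1+c_2)\sum_jw/(w^2-\lambda_j^2)$. This function equals $2r/w+O(|w|^{-3})$ at infinity, and its only poles outside the circle are at $\pm\lambda_j$. Enlarging the circle gives
\[
\frac1{\pi i}\oint\tr(KR)\,dw=2\sum_{j=1}^r\big(2-c_1(\lambda_j)-c_2(\lambda_j)\big).
\]
This is \eqref{eq:Bt}, because $1-c_1(w)=\dfrac{t^2m(w^2+t^2n)}{w^2(w^2+t^2m)}$, and likewise for $c_2$ with $m,n$ exchanged.
\end{proof}

\begin{lemma}\label{lem:mean}
For $|t|\le T$ and $|w|=\rho$, we have $\delta:=\|\EE G-R\|\lesssim r/(\rho d)$.
\end{lemma}

\begin{proof}
Write $X=\sum_{i,j}Z_{ij}J_{ij}$, where $J_{ij}$ has ones in positions $(i,d_1+j)$ and $(d_1+j,i)$ and zeros elsewhere. For a complex block matrix $H$, put
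\[
\Gamma(H)=\sum_{i,j}J_{ij}HJ_{ij}
=\begin{pmatrix}(\tr H_{22})I_{d_1}&H_{21}^\tran\\ H_{12}^\tran&(\tr H_{11})I_{d_2}\end{pmatrix}.
\]
By (a), $\EE[XG]=\sum_{i,j}J_{ij}\,\EE[\partial_{ij}G]$. On $\calE$ we have $\bar X=X$ and $\partial_{ij}G=tGJ_{ij}G$. Almost everywhere on $\calE^c$, \eqref{eq:G} bounds the norms of both $\partial_{ij}G$ and $tGJ_{ij}G$ by $1/(\rho\sqrt d)$, and the norm of $(\bar X-X)G$ by $4\|Z\|/\rho$. There are at most $d^2$ pairs $(i,j)$, so \eqref{eq:bad} gives
\[
\big\|\EE[\bar XG]-t\,\EE[\Gamma(G)G]\big\|\lesssim\frac1{\rho\sqrt d}.
\]
Now take expectations in the resolvent identity $G-R=R\,(t\bar X-t^2N/w)\,G$. Since $|t|\,\|R\|\le1/(12\sqrt d)$ and $|t|\,\|G\|\le1/(6\sqrt d)$, we obtain
\begin{equation}\label{eq:delta}
\delta\le\frac1{72d}\,\EE\big\|\Gamma(G)-N/w\big\|+\frac C{\rho d}.
\end{equation}
Split
\[
\Gamma(G)-N/w=\Gamma(G-\EE G)+\Gamma(\EE G-R)+\big(\Gamma(R)-N/w\big).
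\]
By \eqref{eq:G}, $\tr G_{11}$ and $\tr G_{22}$ are $(1/\rho)$-Lipschitz and $\|G-\EE G\|\le4/\rho$. So by (b) the first part has expected norm at most $C/\rho$. The second part has norm at most $(d+1)\delta\le2d\delta$. The third has norm at most $(r+1)/\rho$, because
\[
\tr R_{11}-\frac mw=\tr R_{22}-\frac nw=\sum_{j=1}^r\frac w{w^2-\lambda_j^2}.
\]
This cancellation is the reason for the choice of $N$. Hence \eqref{eq:delta} yields $\delta\le\delta/36+Cr/(\rho d)$, and the lemma follows.
\end{proof}

\subsection{The remainder}

\begin{lemma}\label{lem:rem}
Let $Q=D-D_2$. Then
\[
\Lip\big(Q(\bar Z)\big)\lesssim\frac{\sqrt r\,d}{\lambda^3},\qquad
\big|\EE Q(\bar Z)-(B_\infty-\beta_1)\big|\lesssim\frac{r^2d}{\lambda^4},\qquad
\big|\EE Q(Z)-\EE Q(\bar Z)\big|\lesssim\frac r{\lambda^4}.
\]
\end{lemma}

\begin{proof}
For every $H$ we have $|\tr(KH)|\le2\sqrt{2r}\,\|H\|_\F$ and $|\tr(KH)|\le4r\|H\|$. Inserting \eqref{eq:G} and Lemma~\ref{lem:mean} into Lemma~\ref{lem:contour} therefore gives, for $|t|=T$,
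\[
|F(t,Z)-F(t,Z')|\lesssim\sqrt{r/d}\;\|Z-Z'\|_\F,\qquad
|\EE F(t,Z)-B(t)|\lesssim r^2/d .
\]
By \eqref{eq:series} the series $F$ converges uniformly in $Z$ and in $|t|\le 2T$, so its expectation may be taken term by term. Cauchy's estimate for the coefficients of these two power series in $t$ gives
\[
\Lip\big(D_k(\bar Z)\big)\lesssim\sqrt{r/d}\;T^{-k},\qquad
|\EE D_{2\ell}(\bar Z)-\beta_\ell|\lesssim(r^2/d)\,T^{-2\ell}.
\]
Also $\EE D_k(\bar Z)=0$ for odd $k$, since the law of $\bar Z$ is symmetric. Sum the first bound over $k\ge3$ and the second over $\ell\ge2$. As $T=\lambda/(24\sqrt d)\ge2$, this proves the first two claims.

For the third claim, observe that every matrix $Z$ satisfies
\[
|Q(Z)+Q(-Z)|\lesssim r\|Z\|^4/\lambda^4 .
\]
If $\|Z\|\le\lambda/4$, this follows from \eqref{eq:series} because the odd terms cancel. Otherwise it follows from $0\le D\le4r$ and $|D_2|\le16r\|Z\|^2/\lambda^2$. Since $Z$ and $\bar Z$ have symmetric laws and agree on $\calE$,
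\[
|\EE Q(Z)-\EE Q(\bar Z)|\lesssim r\lambda^{-4}\,\EE\big[\|Z\|^4\mathbf 1_{\calE^c}\big]\lesssim r\lambda^{-4}
\]
by \eqref{eq:bad}.
\end{proof}

\subsection{Proofs of the results in Sections~\ref{sec:normal}--\ref{sec:CR}}

The entries of $U_\perp^\tran ZV$ and $V_\perp^\tran Z^\tran U$ are i.i.d.\ standard normal. Calling them $g_{ij}$, we get from \eqref{eq:D2}
\[
D_2=\sum_{i=1}^{d_\star}\sum_{j=1}^r\frac{2g_{ij}^2}{\lambda_j^2},\qquad
\EE D_2=\beta_1,\qquad\mathrm{Var}(D_2)=\sigma^2 .
\]
Moreover $d_\star\ge d-r\ge2d/3$, so
\begin{equation}\label{eq:sigma}
\frac1\sigma\le\frac{\kappa\lambda^2}{\sqrt{rd}}\le\frac{\lambda^2}{\sqrt d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By (d) and \eqref{eq:sigma}, the distribution function of $(D_2-\EE D_2)/\sigma$ differs from $\Phi$ by at most
\[
\frac{Cd_\star}{\sigma^3}\sum_{j=1}^r\lambda_j^{-6}\lesssim\frac1{\sigma\lambda^2}\le\frac1{\sqrt d}.
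\]
Apply (b) to $Q(\bar Z)$ with $x=2\sqrt s$, and note that $2e^{-2s}\le e^{-s}$. By Lemma~\ref{lem:rem} and \eqref{eq:sigma}, outside an event of probability at most $e^{-s}+\PP(\calE^c)$,
\[
\frac{|Q(Z)-\EE Q(Z)|}\sigma\lesssim\frac1\sigma\Big(\frac{\sqrt{sr}\,d}{\lambda^3}+\frac r{\lambda^4}\Big)\lesssim\kappa\frac{\sqrt{sd}}\lambda .
\]
The theorem follows, since $D=D_2+Q$, the function $\Phi$ is $1$-Lipschitz, and $\PP(\calE^c)\lesssim d^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Since $\EE D=\beta_1+\EE Q(Z)$, Lemma~\ref{lem:rem} gives $|\EE D-B_\infty|\lesssim r^2d/\lambda^4$. By \eqref{eq:Bk}, $|\beta_\ell|\le2r(d/\lambda^2)^\ell$ for $\ell\ge2$. Hence $|B_\infty-B_k|\le4r(d/\lambda^2)^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Delta(B_k)\le\Delta(\EE D)+|\EE D-B_k|/\sigma$. So \eqref{eq:main} follows from Theorem~\ref{thm:normal}, Lemma~\ref{lem:bias} and \eqref{eq:sigma}. For \eqref{eq:main2}, take $s=\lambda/\sqrt{rd}$. If $s<1$ the bound is trivial, because $\kappa\ge1$. If $s\ge1$, each of the first two terms of \eqref{eq:main} is at most $\kappa s^{-1/2}$. In the last two terms use $\kappa\le\sqrt r$.
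\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CR}]
The coverage error is at most $2\Delta(B_k)$. As $d/\lambda^2\le e^{-2}$ and $k\ge\log d$, the last term of \eqref{eq:main2} is at most $rd^{-3/2}\le d^{-1/2}$.
\end{proof}

\end{document}
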